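\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On the existence of flows with monotonic Hawking mass for general horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malec, Mars and Simon derived the Penrose inequality for non-minimal horizons from a flow
which makes the Hawking mass monotonic. They argued that a hypersurface carrying such a flow
can be chosen in a given spacetime. We show that, locally, this depends on the sign of an
explicit function on the horizon. If the function is negative somewhere, no such hypersurface
exists. If it is positive, one exists after an arbitrarily small displacement of the horizon.
In all spacetimes close to Schwarzschild or to subextremal Reissner--Nordstr\"om we construct
the flow globally, from a non-minimal horizon to spatial infinity. This expresses the
difference between the two sides of the Penrose inequality as the integral of a non-negative
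density.
\end{abstract}

\maketitle

The Penrose inequality (PI)
\begin{equation}
\label{pi}
M \ge \sqrt{\frac{A}{16\pi}}
\end{equation}
between the ADM energy $M$ and the area $A$ of a horizon was proposed as a test of cosmic
censorship \cite{RP}. For time-symmetric data it follows from the monotonicity of the Hawking
mass under inverse mean curvature flow (IMCF) \cite{RG,JW,HI}. For general data it can fail for
the area of the horizon itself \cite{BD}. With the least enclosing area in its place, a proof
has been given in a recent preprint \cite{OAI}, by deforming the data to a Riemannian manifold.
A monotonic flow in the spacetime itself gives more, whenever it exists: it bounds the
quasi-local mass of each leaf, and it identifies the difference between the two sides of
(\ref{pi}).

We consider spacelike 2-spheres in a smooth spacetime. Their outgoing null normals $l_+$
(future) and $l_-$ (past) satisfy $\langle l_+,l_-\rangle=1$ and have expansions $\theta_\pm$.
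A ``horizon'' ${\cal H}$ is a sphere with $\theta_+=0$ and $\theta_->0$. If we displace
${\cal H}$ by $u\,l_++v\,l_-$, then
\begin{equation}
\label{var}
\delta\theta_+=Lv-Wu,\qquad W=|K_+|^2+{\rm Ric}(l_+,l_+).
\end{equation}
Here $K_+$ is the second fundamental form along $l_+$, and $L$ is the stability operator, which
is minus the Laplacian of ${\cal H}$ plus terms of lower order \cite{AMS}. The null energy
condition gives $W\ge0$.

For a family of spheres ${\cal S}_t$ we write the normal velocity as $f_+l_++f_-l_-$. A
``profile'' is a smooth function $F(t)$, $t\ge0$, with $F(0)=-1$ and $|F|<1$ for $t>0$. We call
the family an ``$F$-flow'' if it is smooth up to $t=0$, if $f_\pm>0$, and if
\begin{equation}
\label{flow}
\Phi_\pm:=f_\pm\theta_\pm=a_\pm(t):=\tfrac12\bigl(1\pm F(t)\bigr).
\end{equation}
Then ${\cal S}_0$ is a horizon, and the leaves sweep out a spacelike hypersurface ${\cal N}$
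with second fundamental form $k$. Let $m$, $p$ and $\phi$ be the unit normal, mean curvature and
lapse of the leaves in ${\cal N}$, and let $q$ be the trace of $k$ on them. Since
$2\Phi_\pm=\phi(p\pm q)$, equations (\ref{flow}) say that $\phi p=1$ (the IMCF) and $q/p=F(t)$.
An $F$-flow therefore fulfils conditions 1, 2 and 3(a) of Malec, Mars and Simon \cite{MMS}.
They showed that the Hawking mass
\[
M_H({\cal S})=\frac{\sqrt{|{\cal S}|}}{64\pi^{3/2}}
\Bigl(16\pi-\int_{\cal S}(p^2-q^2)\,dS\Bigr)
\]
then satisfies
\begin{align}
\frac{dM_H}{dt}&=\frac{\sqrt{|{\cal S}_t|}}{64\pi^{3/2}}\int_{{\cal S}_t}B\,dS,\label{mon}\\
B&=16\pi(\rho+Fj_im^i)+|x|^2-2F\,x\cdot y+|y|^2\nonumber\\
&\quad+2\bigl(|s|^2-2F\,s\cdot D\log p+|D\log p|^2\bigr).\nonumber
\end{align}
Here $\rho$ and $j_i$ are the energy density and the matter current, $x$ and $y$ are the
trace-free second fundamental forms of the leaf along the normal of ${\cal N}$ and along $m$,
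$s$ is the tangential part of $k(m,\cdot)$, and $D$ is the derivative along the leaf. The
dominant energy condition gives $B\ge0$. Their alternative condition 3(b) replaces the constancy
of $q/p$ by $D\cdot s=0$ and $\theta_+\ge0$.

It was argued heuristically in \cite{MMS} that these conditions can be met locally by choosing
${\cal N}$, and conjectured that this is also possible globally. The difficulty is that
(\ref{flow}) is a forward-backward parabolic system. Bray, Hayward, Mars and Simon, who call its
solutions uniformly expanding flows, showed this and noted that even local existence was
unavailable \cite{BHMS}. The same is true of the case $F\equiv0$ of Frauendiener \cite{JF}, and
the question is still described as open in \cite{AE}. Xu constructed special spacetimes which
carry a flow with $F\equiv0$ \cite{HX}, and Bray and Jauregui found other monotonic flows
\cite{BJ}. The closest existence results known to us concern different equations. Ellithy solves
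$q=0$ without the IMCF condition, away from the horizon \cite{AE}. Alexakis obtains a monotonic
foliation of a null hypersurface near Schwarzschild \cite{SA}. As in our results, he has to
displace the horizon.

In this Letter we give an existence theory for (\ref{flow}) which includes the horizon, where
the system also degenerates. The local problem is governed by
\begin{equation}
\label{Q}
Q=L(1/\theta_-).
\end{equation}
The sign of $Q$ and the ratio $W/Q^2$ do not depend on the scaling of $l_\pm$.

\medskip
\noindent{\it Theorem 1.} Let ${\cal H}$ be a horizon in a spacetime satisfying the null energy
condition.
\begin{enumerate}
\item[(a)] If some spacelike hypersurface carries a smooth IMCF which starts at ${\cal H}$ and
has $\theta_+\ge0$ on its leaves, then $Q\ge0$. If it is an $F$-flow, then also
$Q^2\ge2WF'(0)$.
\item[(b)] Let $F$ be a profile with $F'(0)>0$, and suppose that $Q>0$ and $Q^2>2WF'(0)$ on
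${\cal H}$. Then every $C^\infty$-neighbourhood of ${\cal H}$ contains a horizon from which an
$F$-flow starts.
\end{enumerate}

Both 3(a) and 3(b) lead to $\theta_+\ge0$. Hence, if $Q<0$ somewhere, the hypotheses of
\cite{MMS} hold on {\it no} hypersurface through ${\cal H}$. We show below that this happens
already in Schwarzschild.

For the global result we take as background
\begin{equation}
\label{g0}
g_0=-h(r)\,dV^2+2\,dV dr+r^2d\Omega^2 .
\end{equation}
We assume that $h$ is smooth, that $h(r_0)=0<h'(r_0)$, that $h>0$ for $r>r_0$, and that $h-1$
and its derivatives with respect to $\log r$ are $O(1/r)$. We also assume that
\[
\omega:=rh'-h>-2\qquad\mbox{for } r\ge r_0 .
\]
This includes Schwarzschild and every subextremal Reissner--Nordstr\"om metric.

Fix a profile with $F'(0)>0$ which vanishes for large $t$. On symmetry spheres we have
$l_+=\partial_V+\frac h2\partial_r$, $l_-=\partial_r$, $\theta_+=h/r$ and $\theta_-=2/r$. Hence
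\begin{equation}
\label{ref}
r=r_0e^{t/2},\qquad V=V_0(t),\qquad V_0'=a_+r/h
\end{equation}
is an $F$-flow, which lies in a static slice for large $t$. Extend $V_0$ smoothly to $t\ge-1$,
and put $\tau=2\log(r/r_0)$ and $\zeta=(V-V_0(\tau))/r$. On the region
${\cal U}=\{\tau\ge-1,\ |\zeta|\le1\}$ the components of $r^{-2}g_0$ in the coordinates
$(\tau,\zeta)$ are bounded with all derivatives.

Fix $\alpha\in(\frac14,\frac12)$, and let $H^\infty$ be the intersection of all Sobolev spaces
$H^n$. We consider metrics $g$ with
\begin{equation}
\label{pert}
e^{\alpha\tau}r^{-2}(g-g_0)\in H^\infty({\cal U}).
\end{equation}
Thus $g-g_0$ decays like $r^{-2\alpha}$. No symmetry and no field equation is imposed.

\medskip
\noindent{\it Theorem 2.} There are $n$ and $\epsilon>0$ with the following property. If the
$H^n$-norm of (\ref{pert}) is less than $\epsilon$, then $({\cal U},g)$ contains an $F$-flow
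${\cal S}_t$, $0\le t<\infty$. It sweeps out an asymptotically flat hypersurface ${\cal N}$ whose
boundary is an outermost, non-minimal horizon. If $g$ satisfies the dominant energy condition
and its Einstein tensor decays faster than some power $r^{-\nu}$ with $\nu>3$, then the ADM
energy of ${\cal N}$ is
\begin{equation}
\label{id}
M=\sqrt{\frac{A}{16\pi}}+\int_0^\infty\frac{\sqrt{Ae^t}}{64\pi^{3/2}}
\int_{{\cal S}_t}B\,dS\,dt ,\quad B\ge0,
\end{equation}
where $A=|{\cal S}_0|$.

\medskip
\noindent{\it Proof of Theorem 1(a).} An IMCF satisfies $\Phi_++\Phi_-=1$, so $f_-=1/\theta_-$
on ${\cal H}$. By (\ref{var}),
\begin{equation}
\label{first}
\partial_t\theta_+=Q-Wf_+\qquad\mbox{at } t=0 .
\end{equation}
The left side is non-negative, whence $Q\ge0$. For an $F$-flow we have in addition
$F'(0)=2f_+\partial_t\theta_+$, and therefore
$Q^2-2WF'(0)=(\partial_t\theta_+-Wf_+)^2$. \hfill$\Box$

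\medskip
The existence statements rest on the linearization of $\Phi_\pm$. We compute it at any family
with $f_\pm>0$ which starts at a horizon, whether or not it solves (\ref{flow}). Write the
normal part of a variation as $Y=R(u\,l_++v\,l_-)$, where $R(t)>0$ is a scale factor, and
transport $l_\pm$ parallelly in the normal bundle.

The normal velocity changes by the normal derivative of $Y$ along the flow. The mean curvature
vector changes by the normal Laplacian of $Y$ plus terms without derivatives \cite{BHMS}. Since
the normal connection preserves the two null directions, $\delta\theta_+$ contains no
derivatives of $u$, and $\delta\theta_-$ none of $v$. A tangential part $\xi$ of the variation
adds $\xi\cdot D\Phi_\pm$. In our applications $\xi$ is a pointwise linear function of $(u,v)$.

Put $w=(u,v)$ and $\varrho=1-e^{-t}$, and let $\nabla$ and $\Delta$ refer to the round metric on
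$S^2$. Then $P_\pm w=(R/f_\pm)\,\delta\Phi_\pm$ has the form
\begin{align}
P_+w={}&\mu_+u_t+\varrho\beta_+\!\cdot\!\nabla u-\gamma^{AB}\nabla_A\nabla_Bv\nonumber\\
&+b_+\!\cdot\!\nabla v+c_{11}u+c_{12}v,\nonumber\\
P_-w={}&\mu_-v_t+\beta_-\!\cdot\!\nabla v-\gamma^{AB}\nabla_A\nabla_Bu\nonumber\\
&+b_-\!\cdot\!\nabla u+c_{21}u+c_{22}v.\label{P}
\end{align}
Here $\mu_\pm=R^2\theta_\pm/f_\pm$, and $\gamma^{AB}$ is $R^2$ times the inverse induced metric.
At $t=0$ we have $\mu_+=0$ and $P_+w=R^2(Lv-Wu)$.

We call an operator $P=(P_+,P_-)$ of the form (\ref{P}) on $[0,\infty)\times S^2$ ``admissible''
if it has three properties. Its coefficients $c=(\mu_+/\varrho,\mu_-,\gamma,\beta_\pm,b_\pm,c_{ab})$
are bounded with all derivatives, the first three of them are uniformly positive, and
\begin{equation}
\label{adm}
\partial_t\mu_++c_{11}>0\qquad\mbox{at } t=0 .
\end{equation}
These conditions are convex. We write $|c|_n$ for the $C^n$-norm.

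Let $\|\cdot\|_s$ be the norm of $H^s(S^2)$ and $\|\cdot\|=\|\cdot\|_0$. For $w$ and for data
$G=(G_+,G_-)$ we set
\begin{align*}
|w|_X^2=\int_0^\infty\bigl(&\|u\|^2+\varrho^2\|u_t\|^2+\varrho\|u\|_2^2\\
&+\|v\|_2^2+\varrho\|v_t\|^2+\|v_t\|_{-2}^2\bigr)dt,\\
|G|_Y^2=\int_0^\infty\bigl(&\|G_+\|^2+\varrho\|G_-\|^2+\|G_-\|_{-2}^2\bigr)dt .
\end{align*}
With $w_j=\partial_t^jw$, let $X^j$ be the completion of $C_c^\infty([0,\infty)\times S^2)$ in
the norm $\sum_{i\le j}|w_i|_X$, and define $Y^j$ likewise. No boundary condition is imposed at
$t=0$. From $\varrho'=1-\varrho$ we get the Hardy inequality
\begin{equation}
\label{hardy}
\int\|\psi\|^2dt\le\int\bigl(2\varrho\|\psi\|^2+4\varrho^2\|\psi_t\|^2\bigr)dt .
\end{equation}
Applied to $\psi=\nabla u_i$, it controls the terms in which $\partial_t$ falls on
$\varrho\beta_+$. Hence $P:X^j\to Y^j$ is bounded.

\medskip
\noindent{\it Lemma 1.} For admissible $P$ and $j\ge2$,
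\begin{align}
|w_j|_X&\le C\Bigl(|Pw|_{Y^j}+\sum_{i=1}^j(1+|c|_{i+4})|w|_{X^{j-i}}\Bigr),\label{step}\\
|w|_{X^j}&\le C'\bigl(|Pw|_{Y^j}+\|w\|_{L^2}\bigr).\label{apr}
\end{align}
The constant $C$ depends only on $j$, on $|c|_6$ and on the lower bounds.

\medskip
\noindent{\it Proof.} Let $G=Pw$. Multiply $G_+$ by $-(\varrho/\mu_+)\Delta v$ and $G_-$ by
$-(\varrho/\mu_-)\Delta u$, add, and integrate. The $t$-derivatives combine to
$-\varrho\,\partial_t\int u\Delta v$. After partial integration in $t$, which leaves no boundary
term, this is bounded by $\|u\|\,\|v\|_2$. By G{\aa}rding's inequality the second order terms
control $\|v\|_2^2+\varrho\|u\|_2^2$, up to $\|u\|^2+\|v\|^2$. The terms of lower order are
absorbed by interpolation. Since the equations themselves bound the $t$-derivatives in $|w|_X$,
we obtain
\begin{equation}
\label{e1}
|w|_X^2\le C\bigl(|G|_Y^2+\|w\|_{L^2}^2\bigr).
\end{equation}

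Suppose for the moment that $c_{11}-\frac12\partial_t\mu_+>0$ at $t=0$. Multiply $G_+$ by $u$ and
$G_-$ by $-v$, add, and integrate. The $t$-derivatives give $-\frac12(\partial_t\mu_+)u^2$, a
multiple of $v^2$, and the non-negative boundary term $\frac12\int\mu_-v^2$ at $t=0$. The second
order terms cancel up to a remainder bounded by $\|u\|\,\|v\|_1$. The coefficient of $u^2$ is at
least a positive constant minus $C\varrho$. Therefore
\begin{align*}
\int\|u\|^2dt\le C\int\bigl(&\|G_+\|^2+\|G_-\|_{-2}\|v\|_2\\
&+\|v\|_1^2+\varrho\|u\|^2\bigr)dt .
\end{align*}
Inserting this in (\ref{e1}) and interpolating gives
\begin{equation}
\label{e2}
|w|_X^2\le C\Bigl(|G|_Y^2+\int\bigl(\varrho\|u\|^2+\|v\|^2\bigr)dt\Bigr).
\end{equation}

Now $w_j$ satisfies (\ref{P}) with $c_{11}$ replaced by $c_{11}+j\partial_t\mu_+$. By
(\ref{adm}), the estimate (\ref{e2}) applies to this operator when $j\ge2$. The right side of the
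equation differs from $\partial_t^jG$ by terms which are bounded by the sum in (\ref{step}), and
by $j\,\partial_t(\varrho\beta_+)\cdot\nabla u_{j-1}$. The $L^2$-norms of $\nabla u_{j-1}$,
$\varrho^{1/2}u_j$ and $v_j$ are at most $\varepsilon|w_j|_X+C_\varepsilon|w_{j-1}|_X$. This
follows, respectively, from (\ref{hardy}), from
$\varrho^{1/2}\le\varepsilon+\varrho/\varepsilon$, and from
$\|v_j\|^2\le\|v_j\|_2\|v_j\|_{-2}$. Thus (\ref{step}) holds.

For $w_0$ and $w_1$ we use (\ref{e1}) instead, together with
$\|w_1\|_{L^2}\le\varepsilon\|w_2\|_{L^2}+C_\varepsilon\|w\|_{L^2}$. This gives (\ref{apr}).
\hfill$\Box$

\medskip
We next linearize at (\ref{ref}), with $R=r_0e^{t/2}$. Then $\delta V=ru$ and
$\delta\tau=2v+hu$. For families of symmetry spheres, $\Phi_+=V_th/r$ and
$\Phi_++\Phi_-=\tau_t$, so that
\begin{equation}
\label{l0}
\delta\Phi_+=\frac hr\,\partial_t\delta V+\frac{a_+\omega}{2h}\,\delta\tau,\qquad
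\delta\Phi_++\delta\Phi_-=\partial_t\delta\tau .
\end{equation}
Adding the Laplacians we find, on an eigenspace $-\Delta=\lambda$,
\begin{align}
P_+w&=\frac{h^2}{a_+}\Bigl(u_t+\frac u2\Bigr)+\frac{\omega h}{2}u+(\lambda+\omega)v,\nonumber\\
P_-w&=\frac4{a_-}v_t-\frac{2a_+\omega}{a_-h}v+(\lambda+\omega)u .\label{ode}
\end{align}
The conjugated operator $P_0=e^{\alpha t}Pe^{-\alpha t}$ is admissible.

Let $\chi(t)$ vanish near $0$ and equal $1$ for $t\ge1$, and let $w_*$ be the variation
$\delta\tau=\chi$, $\delta\zeta=0$. For large $t$ this only shifts the parameter of the flow, so
$e_0=e^{\alpha t}Pw_*$ has compact support. Put $\ell_0(w)=\int_{S^2}u(0,\cdot)$.

\medskip
\noindent{\it Lemma 2.} For $j\ge2$, the map
$(w,\sigma)\mapsto(P_0w+\sigma e_0,\ \ell_0(w))$ is an isomorphism from $X^j\times\mathbb R$ to
$Y^j\times\mathbb R$.

\medskip
\noindent{\it Proof.} As $t\to\infty$, the coefficients of (\ref{ode}) converge exponentially. The
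limiting system has the solutions
\[
(2,1)\,e^{-\lambda t/4},\qquad(2,-1)\,e^{(\lambda-2)t/4}.
\]
For $\lambda=0,2,6,\dots$ neither exponent equals $-\alpha$. So $P_0$ has an exponential
dichotomy on each eigenspace, and by (\ref{apr}) it has closed range there. We show that on each
eigenspace the map is injective and attains all smooth data of compact support. We argue with
the unconjugated system.

Let $\lambda\ge2$, so that $\lambda+\omega>0$. At $t=0$ the first equation fixes
$v(0)=G_+(0)/(\lambda+\omega)$. After dividing that equation by $t$, Picard iteration gives one
regular solution for each value of $u(0)$, and it is smooth. The homogeneous solution with
$u(0)=1$ has $v(0)=0$ and $v_t(0)<0$. It cannot leave the quadrant $u>0>v$, because
$\lambda+\omega>0$. On the other hand, the homogeneous solutions with $e^{\alpha t}w\in L^2$ form
a line and are asymptotic to the direction $(2,1)$. Hence the regular solution is not among them,
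and exactly one value of $u(0)$ gives a decaying solution of $Pw=G$.

For $\lambda=0$ we use (\ref{l0}). The first equation at $t=0$ determines $\delta\tau(0)$, and the
second then determines $\delta\tau$. We must take $\sigma=\delta\tau(\infty)$. The first equation
now determines $\delta V$ up to a constant, which is fixed by $\ell_0$. After subtracting
$\sigma w_*$ we have $\delta\tau=0$ and $\delta V={\rm const}$ for large $t$, and this is
$O(e^{-t/2})$ in terms of $(u,v)$.

Finally, suppose that $w$ contains only eigenvalues $\lambda\ge\Lambda$. Then
$\|u\|^2_{L^2}=\int(\varrho\|u\|^2-2\varrho\langle u,u_t\rangle)dt$ gives
$\|w\|^2_{L^2}\le C\Lambda^{-1}|w|^2_{X^1}$. For large $\Lambda$ the last term in (\ref{apr}) is
absorbed, so the inverses are bounded uniformly in $\lambda$. \hfill$\Box$

\medskip
\noindent{\it Lemma 3.} Let $P$ be admissible and equal to $P_0$ for large $t$. Then
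$P:X^j\to Y^j$ is Fredholm of index zero for all $j\ge2$.

Suppose, moreover, that $e_1,\dots,e_d\in H^\infty$, that $\ell_1,\dots,\ell_d$ are bounded
functionals on $X^2$, and that
\[
\hat P(w,\sigma)=\Bigl(Pw+\sum\sigma_ie_i,\ \ell_1(w),\dots,\ell_d(w)\Bigr)
\]
is bijective for $j=2$. Then all operators $\hat P'$ whose coefficients and vectors $e_i$ are
close enough to those of $\hat P$, in a norm of fixed order, are bijective on
$H^\infty\times\mathbb R^d$. Their inverses satisfy tame estimates.

\medskip
\noindent{\it Proof.} Let $\psi(t)$ equal $1$ for large $t$, and let it be supported where $t>0$
and $P=P_0$. By Lemma 2, $\|\psi w\|_{L^2}\le C|P_0(\psi w)|_{Y^2}$. The maps
$w\mapsto[P_0,\psi]w\in Y^2$ and $w\mapsto(1-\psi)w\in L^2$ are compact on $X^2$. So (\ref{apr})
shows that $P$ has finite-dimensional kernel and closed range. The same holds on the segment from
$P$ to $P_0$. Hence the index is that of $P_0$, which is zero by Lemma 2.

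If $\hat P$ is bijective for $j=2$, it is injective and of index zero, hence bijective, for every
$j\ge2$. By a Neumann series, all operators on the segment from $\hat P$ to a nearby $\hat P'$
have uniformly bounded inverses for $j=2$. With (\ref{apr}) this gives an a priori estimate along
the segment for each $j$. By the method of continuity, $\hat P'$ is bijective for each $j$.

Induction on (\ref{step}), with the usual interpolation inequalities for $c$ and for the data
$G$, yields
\[
|w|_{X^j}\le C_j\bigl(|G|_{H^j}+(1+|c|_{j+6}+|e|_{H^j})|G|_{H^2}\bigr).
\]
Here $G$ includes the prescribed values of the $\ell_i$. The second order part of (\ref{P}) is an
elliptic system on $S^2$. It bounds two more angular derivatives of $w_i$ in terms of $w_{i+1}$
and the data. A second induction therefore gives
\[
|w|_{H^j}\le C_j\bigl(|G|_{H^{j+n}}+(1+|c|_{j+n}+|e|_{H^{j+n}})|G|_{H^n}\bigr)
\]
with $n$ independent of $j$. \hfill$\Box$

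\medskip
At $t=0$ the norm $X$ controls two derivatives fewer of $u$ than of $v$. The nonlinear problem
therefore loses derivatives, and we use the Nash--Moser theorem in Hamilton's form \cite{H1}. It
states that a smooth tame map between tame Fr\'echet spaces is locally surjective if its
derivative has a smooth tame family of right inverses (Theorem III.1.1.3 there). The inverse of a
smooth tame family of linear maps is smooth tame once it is continuous and tame (Theorem
II.3.1.1). For the inverses in Lemma 3, continuity follows from the resolvent identity. Our spaces
$H^\infty$ are tame. Nonlinear differential operators, restriction to a graph, and division by
$\varrho$ of functions vanishing at $t=0$ are smooth tame maps.

\medskip
\noindent{\it Proof of Theorem 2.} We describe families of spheres as graphs
\[
\tau=t+\sigma\chi(t)+\eta(t,\cdot),\qquad\zeta=\zeta(t,\cdot),
\]
with $\sigma\in\mathbb R$ and $\eta,\zeta\in e^{-\alpha t}H^\infty$. We normalize $l_+$ by
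$\langle l_+,\partial_r\rangle=1$.

First we impose $\theta_+=0$ at $t=0$. On the background $W=0$ and
$L=r_0^{-2}(\omega(r_0)-\Delta)$, which is invertible. The derivative of $\theta_+$ with respect
to $\eta(0,\cdot)$ is thus an invertible elliptic operator, and it remains so nearby. Hence the
condition is solved by a smooth tame map $\eta(0,\cdot)=\Psi(g,\zeta(0,\cdot))$. The graphs which
start at a horizon are parametrized by those with $\eta(0,\cdot)=0$, through the substitution
$\eta\to\eta+(1-\chi)\Psi$.

On this set consider the map
\begin{equation}
\label{map}
(g,\sigma,\eta,\zeta)\mapsto(g,\ \Phi_+-a_+,\ \Phi_--a_-).
\end{equation}
The functions $\Phi_\pm$ are invariant under constant rescaling of the metric. They are therefore
smooth functions, bounded with all derivatives, of $t$, of $\sigma$, of the 2-jet of
$(\eta,\zeta)$, and of the 1-jet of $r^{-2}(g-g_0)$ along the graph. When these jets vanish,
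$\Phi_\pm=a_\pm$ for large $t$. So (\ref{map}) is a smooth tame map whose last two components lie
in $e^{-\alpha t}H^\infty$, and $\Phi_+-a_+$ vanishes at $t=0$.

To invert the derivative, we move the term containing $\delta g$ to the right side. After
conjugation with $e^{\alpha t}$, what remains has the form $P'w+\delta\sigma\,e'$, with $P'$ close
to $P_0$ and $e'$ close to $e_0$. Lemmas 2 and 3 provide a smooth tame solution, normalized by
$\ell_0(w)=0$. At $t=0$ we have $\delta\Phi_+=f_+\delta\theta_+$, and the prescribed value of
$\delta\Phi_+$ is zero. So this solution is tangent to the set of graphs starting at a horizon.

By the Nash--Moser theorem, $(g,0,0)$ lies in the image of (\ref{map}) for all $g$ near $g_0$,
with a preimage close to (\ref{ref}). In particular $f_\pm>0$, and we have an $F$-flow on an
embedded hypersurface. Its leaves have $\theta_+>0$ for $t>0$, so ${\cal S}_0$ is outermost by the
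maximum principle. It is not minimal, since $\theta_->0$.

Use $\hat r=r_0e^{(t+\sigma)/2}$ as radial coordinate on ${\cal N}$. The induced metric is flat up
to $O(\hat r^{-2\alpha})$, and $k=O(\hat r^{-1-2\alpha})$, with corresponding bounds for all
derivatives. Since $2\alpha>\frac12$, the data are asymptotically flat. Under the last hypothesis
of the theorem their scalar curvature is integrable. The leaves are coordinate spheres, and the
Riemannian Hawking mass of such spheres tends to $M$ \cite{SWW}. The term containing $q$
contributes $O(\hat r^{1-4\alpha})$ to $M_H$, which tends to zero. Finally,
$M_H({\cal S}_0)=\sqrt{A/16\pi}$ and $|{\cal S}_t|=Ae^t$. Integrating (\ref{mon}) gives
(\ref{id}). \hfill$\Box$

\medskip
\noindent{\it Proof of Theorem 1(b).} Since $1/\theta_->0$ and $L(1/\theta_-)>0$, the maximum
principle shows that $L$ is injective, hence invertible. We take $R=1$.

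We first solve (\ref{flow}) as a formal power series in $t$, starting at ${\cal H}$. With
$Z=(Q^2-2WF'(0))^{1/2}>0$, put
\[
f_-=1/\theta_-,\qquad f_+=F'(0)/(Q+Z)\qquad\mbox{at } t=0 .
\]
By (\ref{first}), $\partial_t\theta_+=(Q+Z)/2>0$ and $2f_+\partial_t\theta_+=F'(0)$, as required.
Moreover
\begin{equation}
\label{nr}
\partial_t\mu_+-W=Z/f_+>0\qquad\mbox{at } t=0,
\end{equation}
which is (\ref{adm}).

For $n\ge2$, a displacement by $t^n(u\,l_++v\,l_-)$ changes $\Phi_-$ first at order $t^{n-1}$, by
$n\theta_-v$. It changes $\Phi_+$ first at order $t^n$, by
\[
f_+\bigl((n\,\partial_t\mu_+-W)u+Lv\bigr).
\]
The quadratic terms are of higher order. By (\ref{nr}) we can solve for $v$ and then for $u$ at
each step. Borel's lemma gives a smooth family ${\cal S}^*_t$, starting at ${\cal H}$, for which
the error $E=(\Phi_+-a_+,\Phi_--a_-)$ vanishes to infinite order at $t=0$. On a short interval it
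has $f_\pm>0$, $\theta_->0$ and $\theta_+/t>0$.

Keep the linearization at ${\cal S}^*_t$ for small $t$, and join it to $P_0$ by a convex
combination. By Lemma 3, the resulting operator $P:X^2\to Y^2$ has kernel and cokernel of the same
finite dimension $d$.

Let ${\cal D}$ be the space of smooth, compactly supported data which vanish near $t=0$. We claim
that $PX^2+{\cal D}=Y^2$. The left side is closed, because $PX^2$ is closed and of finite
codimension. Hence it contains all smooth, compactly supported data which vanish to infinite order
at $t=0$. Furthermore, $Pw=G$ is formally solvable for every smooth $G$: take $u(0)=0$ and
$Lv(0)=G_+(0)$, and continue the above recursion from $n=1$. So the left side contains all smooth
data of compact support, and the claim follows.

We can thus choose $e_1,\dots,e_d\in{\cal D}$ and $\ell_1,\dots,\ell_d$ such that $\hat P$ is
bijective. Choose $T>0$ so small that on $[0,T]$ all $e_i$ vanish and $P$ is the true
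linearization.

Now consider the families $\exp(\zeta l_++\eta l_-)$ over ${\cal S}^*_t$, $0\le t\le T$, which
start at a horizon. Since $L$ is invertible, they are parametrized as in the proof of Theorem 2.
At each such family near ${\cal S}^*_t$, we extend to $t>T$ both the data and the change in the
coefficients of (\ref{P}), using a fixed tame linear extension operator. We then apply the inverse
from Lemma 3 and restrict to $[0,T]$. As the $e_i$ vanish there, this is a smooth tame right
inverse for the derivative of $(\Phi_+,\Phi_-)$. The map $(\Phi_+-a_+,\Phi_--a_-)$ therefore takes
every neighbourhood of ${\cal S}^*_t$ onto a set containing a neighbourhood of $E$, within the
data whose first component vanishes at $t=0$.

We finish as in Hamilton's short-time existence proof for the Ricci flow \cite{H2}. Since $E$
vanishes to infinite order at $t=0$, the functions $\chi(t/\varepsilon)E$ converge to $E$ in
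$C^\infty$ as $\varepsilon\to0$. They are thus attained by families arbitrarily close to
${\cal S}^*_t$. These families solve (\ref{flow}) on the interval where
$\chi(t/\varepsilon)=0$. \hfill$\Box$

\medskip
We close with some comments.

The obstruction in Theorem 1(a) occurs in Schwarzschild. Let $r_0=1$, let $l_+=\partial_U$ be the
affine generator of the future event horizon, and let $U=0$ on the bifurcation sphere. Every cut
$U=z>0$ is a unit sphere with $\theta_+=0$, on which $l_+$ is parallel. Hence $L=1-\Delta$, and
the variation of $\theta_-$ along $u\,l_+$ is $(1-\Delta)u$. This gives $\theta_-=(1-\Delta)z$. For
any smooth $\psi>0$, the cut $z=(1-\Delta)^{-1}(1/\psi)$ is therefore a horizon with
$Q=(1-\Delta)\psi$. This is negative somewhere for suitable $\psi$ which are arbitrarily
$C^1$-close to $1$. The violation persists under small smooth perturbations of the cut. Thus the
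local gauge claim of \cite{MMS} fails on an open set of horizons.

The same example shows that the horizon in Theorem 2 cannot be prescribed. Suppose that (\ref{id})
holds on a hypersurface at rest in Schwarzschild. Then $M=\sqrt{A/16\pi}$, so $B\equiv0$, which
forces $s=0$ and $Dp=0$ on every leaf. On the horizon this makes $(1-\Delta)z$ constant, so the
cut is round.

As to Theorem 2, the bare inequality (\ref{pi}) for ${\cal S}_0$ also follows from \cite{OAI},
because the leaves have $p>0$ and ${\cal S}_0$ is outer minimizing. The identity (\ref{id}) does
not. It yields $M\ge M_H({\cal S}_t)$ for every leaf. Moreover, since
\[
B\ge(1-|F|)\bigl(16\pi\rho+|x|^2+|y|^2+2|s|^2+2|D\log p|^2\bigr),
\]
the deficit $M-\sqrt{A/16\pi}$ bounds a weighted energy of both matter and gravitational field
outside the horizon. This is the bound envisaged in \cite{MMS}, now established for an open set of
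spacetimes without symmetry.

Finally, we state what we have not shown. We do not sharpen (\ref{pi}) for arbitrary data. Theorem
1 does not treat the borderline cases of its inequalities, or profiles with $F'(0)=0$, and Theorem
2 is perturbative. Far from (\ref{g0}) the flow will in general become singular, as it does for
time-symmetric data, and a weak formulation which preserves (\ref{mon}) as an inequality remains to
be found.

\begin{thebibliography}{99}
\bibitem{RP} R. Penrose, Ann. N.Y. Acad. Sci. {\bf 224}, 125 (1973).
\bibitem{RG} R. Geroch, Ann. N.Y. Acad. Sci. {\bf 224}, 108 (1973).
\bibitem{JW} P. S. Jang and R. M. Wald, J. Math. Phys. {\bf 18}, 41 (1977).
\bibitem{HI} G. Huisken and T. Ilmanen, J. Differential Geom. {\bf 59}, 353 (2001).
\bibitem{BD} I. Ben-Dov, Phys. Rev. D {\bf 70}, 124031 (2004).
\bibitem{OAI} OpenAI, {\it The spacetime Penrose inequality and enclosing area}, preprint (2026),
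github.com/openai/math.
\bibitem{AMS} L. Andersson, M. Mars and W. Simon, Adv. Theor. Math. Phys. {\bf 12}, 853 (2008).
\bibitem{MMS} E. Malec, M. Mars and W. Simon, Phys. Rev. Lett. {\bf 88}, 121102 (2002).
\bibitem{BHMS} H. Bray, S. Hayward, M. Mars and W. Simon, Commun. Math. Phys. {\bf 272}, 119
(2007).
\bibitem{JF} J. Frauendiener, Phys. Rev. Lett. {\bf 87}, 101101 (2001).
\bibitem{AE} A. Ellithy, arXiv:2605.18730.
\bibitem{HX} H. Xu, {\it Uniformly area expanding flows in spacetimes}, Ph.D. thesis, Duke
University (2014).
\bibitem{BJ} H. L. Bray and J. L. Jauregui, Commun. Math. Phys. {\bf 335}, 285 (2015).
\bibitem{SA} S. Alexakis, arXiv:1506.06400.
\bibitem{H1} R. S. Hamilton, Bull. Amer. Math. Soc. {\bf 7}, 65 (1982).
\bibitem{SWW} Y. Shi, G. Wang and J. Wu, arXiv:0806.0678.
\bibitem{H2} R. S. Hamilton, J. Differential Geom. {\bf 17}, 255 (1982).
\end{thebibliography}

\end{document}
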